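# Uniform asymptotics and sharp tail conditions for local bilinear quantile/depth contours

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local multiple-output regression quantiles introduced in [*Bernoulli* (2015) **21** 1435–1466] are meant to estimate conditional halfspace depth contours, but their asymptotic theory covers one hyperplane at a time. We establish a Bahadur representation, with a rate for the remainder, that is uniform in the direction, the quantile order and the covariate value, together with a functional central limit theorem. We then obtain the rate and the limit distribution of the Hausdorff error of the local bilinear contours. That limit theorem holds when the tail index $\alpha$ of the response exceeds $4/3$, and fails at $4/3$. The minimax rate is attained at a point if and only if $\alpha\ge4/3$, and uniformly over a $d$-dimensional covariate domain if and only if $\alpha\ge(4+d)/3$. A projection-based variant attains both rates for every $\alpha>0$.

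## 1. Introduction

### 1.1. Quantile/depth regression: From hyperplanes to contours

Hallin, Paindaveine and Šiman [10] attached a quantile hyperplane to each order $\tau$ and each direction $u$ in the space of an $m$-variate response $Y$. They showed that the halfspaces above these hyperplanes intersect in Tukey's depth region of order $\tau$. Hallin, Lu, Paindaveine and Šiman [9] (hereafter HLPŠ) localized the construction by kernel weights, in order to estimate the depth regions of $Y$ conditional on a $d$-variate covariate $W$. Their main results, Theorems 5.1 and 5.2, give a Bahadur representation and asymptotic normality for one order, one direction and one covariate value.

A contour involves all directions at once, so those results do not determine its behavior. Our first objective is to make them uniform and quantitative. This also leads to three corrections (Remark 4.1).

Our second objective is the contours themselves. Halfspace depth requires no moments. One would therefore like the local bilinear contours to converge at the optimal nonparametric rate whatever the tails of $Y$. We show that this is false, and we identify the tail indices for which it is true. If $N=nh^d$ is the local sample size and $\mathrm P(\|Y\|>t\mid W)$ decays like $t^{-\alpha}$, $\alpha\neq2$, the errors at a given covariate value are of order
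$$
h^2+N^{-1/2}+N^{-(1-1/\alpha)}\ \text{ for hyperplanes},\qquad h^2+N^{-1/2}+N^{-2(1-1/\alpha)}\ \text{ for contours}.
$$
In both cases, the last term cannot be improved when it dominates. For $4/3<\alpha<2$, the contours thus converge at the usual rate although the hyperplanes do not.

### 1.2. A motivating example

Let $Y$ be spherical Student with $\alpha\in(1,2)$ degrees of freedom, independent of $W$, so that the depth regions are balls. The largest response in a kernel window has size about $N^{1/\alpha}$, and it tilts the fitted hyperplanes by about $\Delta=N^{1/\alpha-1}$. To first order, this does not affect the contour: the tilted hyperplanes are still tangent to the ball, at other points.

In a bilinear fit, however, the tilt varies across the window, and a family of hyperplanes that is affine in the covariate cannot remain tangent to a ball. The contour is pushed outwards by about $\Delta^2$. This is negligible relative to $N^{-1/2}$ exactly when $\alpha>4/3$. Theorems 4.3 and 4.4 make this description rigorous.

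### 1.3. Relation to the depth and quantile regression literature

For a single output, Bahadur representations of local polynomial quantiles go back to Chaudhuri [5], and uniform versions are given in [8, 13]. They do not apply here, where the regressors include unbounded components of the response and change with $u$.

Without covariates, Nolan [16] obtained a central limit theorem for depth regions, Massé [15] studied the depth process, and Brunel [4] proved concentration in Hausdorff distance. Strong limit theorems for the regions appear in [11], and uniform Bahadur–Kiefer results for projection quantiles in [1]. We borrow from [4] the treatment of depth regions as feasible sets of semi-infinite linear programs, and use the standard sensitivity analysis of such programs [3].

With covariates, consistency results are available for conditional central regions [7] and for center-outward regions [2], which are different objects. Kong and Mizera [14] proposed regressing projection quantiles; the estimator of Section 4.4 is a local linear version of their idea. We know of no earlier rate, limit distribution or tail threshold for the HLPŠ contours.

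### 1.4. Outline of the paper

Sections 2 and 3 define the population quantities and their estimators. Section 4 states the asymptotic results, and Section 5 draws the consequences for bandwidths and optimal rates. Proofs are in the Appendix.

## 2. Conditional quantile/depth contours

Let $m\ge2$, $V:=(-1,Y')'$ and $\theta=(a,b')'$, so that $\theta'V=b'Y-a$. Put $\psi_\tau(t):=\tau-I[t<0]$ and $\rho_\tau(t):=t\psi_\tau(t)$. Throughout, $\tau$ ranges over a compact set $\mathcal T\subset(0,1)$, $u$ over the unit sphere $\mathcal S$ of $\mathbb R^m$, and $w$ over a compact convex set $\mathcal D\subset\mathbb R^d$ with nonempty interior.

For $s=(\tau,u,w)$, the conditional quantile hyperplane has coefficients $\theta_s=(a_s,b_s')'$ minimizing $\mathrm E[\rho_\tau(\theta'V)\mid W=w]$ subject to $b'u=1$. Dots denote derivatives in $w$, and $\ddot\theta_s[x,x]$ is the second derivative in direction $x$. Writing $f(y|w)$ for the conditional density, define
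$$
\Psi_w(\theta):=\mathrm E[\psi_\tau(\theta'V)V\mid W=w],\qquad F_w(\theta):=\mathrm P(b'Y<a\mid W=w),
$$
$$
H_w(\theta):=\frac1{\|b\|}\int_{\{b'y=a\}}\binom{-1}{y}\binom{-1}{y}'f(y|w)\,dy,
$$
where the integral is with respect to surface measure. The first coordinate of $\Psi_w$ is $F_w-\tau$.

Let $P_u$ be the orthogonal projection onto $\Pi_u:=\{\theta:b'u=0\}$. Put $H_s:=H_w(\theta_s)$, and let $J_s$ be the Moore–Penrose inverse of $P_uH_sP_u$. This is a coordinate-free form of the matrix $\mathbf G^{-1}$ of HLPŠ.

Denote by $q_w(\tau,b)$ the $\tau$-quantile of $b'Y$ given $W=w$. For a function $q$ on $\mathcal S$, let
$$R(q):=\{y:v'y\ge q(v)\text{ for all }v\in\mathcal S\}.$$
The conditional depth region is $R_w(\tau):=R(q_w(\tau,\cdot))$. For a compact convex set $R$, put $\ell(R,e):=\min_{y\in R}e'y$. The Hausdorff distance between two such sets is $d_H(R,R')=\sup_{e\in\mathcal S}|\ell(R,e)-\ell(R',e)|$.

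## 3. Local quantile/depth regression

Given a kernel $K$ and a bandwidth $h=h_n$, put
$$N:=nh^d,\qquad x_i:=(W_i-w)/h,\qquad K_i:=K(x_i)I[W_i\in\mathcal D].$$
Let $z(x):=1$ for the local constant method and $z(x):=(1,x')'$ for the local bilinear one, and write $z_i:=z(x_i)$. The HLPŠ estimator $\hat\Theta_s$ is any matrix minimizing
$$
\sum_{i=1}^nK_i\,\rho_\tau(V_i'\Theta z_i)\qquad\text{subject to }(0,u')\Theta=(1,0,\dots,0).
$$
Its target is $\Theta_s:=\theta_s$ in the local constant case and $\Theta_s:=(\theta_s,h\dot\theta_s)$ in the local bilinear case. Up to a change of coordinates, $\hat\Theta_s-\Theta_s$ is the quantity $\mathbf M_h(\hat{\boldsymbol\theta}-\boldsymbol\theta)$ of HLPŠ.

With $(\hat a_s,\hat b_s')'$ the first column of the local bilinear estimator, the estimated region is
$$
\hat R_w(\tau):=\bigcap_{u\in\mathcal S}\{y:\hat b_s'y\ge\hat a_s\}.
$$

## 4. Asymptotics

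Let $\mathcal W\subset\mathcal D$ be a compact set of covariate values, possibly depending on $n$, and let $\mathbb B$ be the unit ball of $\mathbb R^d$. "Uniformly" means uniformly over $s\in\mathcal T\times\mathcal S\times\mathcal W$ and over all choices of minimizers. Define
$$
\nu_n:=n\frac{\operatorname{vol}(\mathcal W+h\mathbb B)}{\operatorname{vol}(\mathbb B)},\qquad L_n:=\log\frac{e\nu_n}{N},
$$
$$
r_n:=h^2+\sqrt{L_n/N},\qquad \Delta_n:=\nu_n^{1/\alpha}/N,\qquad\epsilon_n:=r_n+\Delta_n.
$$
For a single point, $\nu_n=N$ and $L_n=1$. For $\mathcal W=\mathcal D$, $\nu_n\asymp n$ and $L_n\asymp\log(1/h)$.

**Assumption (A1).** The $(W_i,Y_i)$ are i.i.d. The density $g$ of $W$ is continuous and positive on $\mathcal D$. (We set $g:=0$ outside $\mathcal D$.)

**Assumption (A2).** The function $f$ is continuous on $\mathbb R^m\times\mathcal D$, each set $\{y:f(y|w)>0\}$ is connected, and $f(y|w)\le C(1+\|y\|)^{-m-\alpha}$.

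Except in Section 4.4, we take $\alpha>1$ and $\alpha\ne2$. Excluding $\alpha=2$ only avoids a logarithmic factor, and $\alpha$ can always be decreased.

**Assumption (A3).** The derivatives $\dot\theta_s$ and $\ddot\theta_s$ exist and are continuous in $s$.

**Assumption (A4).** The kernel $K$ is a bounded probability density supported in $\mathbb B$, bounded away from zero near the origin, with $\int xK(x)\,dx=0$. Its translates and dilates form a pointwise measurable class of VC type.

**Assumption (A5).** $\epsilon_n\to0$.

The usual compactly supported kernels satisfy (A4). For a single point, (A5) reduces to $h\to0$ and $N\to\infty$. Assumption (A3) is a uniform version of the smoothness condition of HLPŠ. It follows from the next condition (Lemma A.1), which holds for Gaussian and Student location-scale models with smooth coefficients.

**Assumption (A3\*).** For $w$ in a neighborhood of $\mathcal D$, the functions $f$, $\partial_wf$, $\partial_w^2f$ and $(1+\|y\|)\partial_yf$ are continuous and bounded by $C(1+\|y\|)^{-m-\alpha}$.

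In the local constant case, we always assume (A3\*), that $g$ is continuously differentiable, and that $\mathcal W$ stays in a fixed compact subset of the interior of $\mathcal D$. In the local bilinear case, $\mathcal W$ may contain boundary points.

### 4.1. Quantile hyperplanes

Put
$$
S_n(\Theta):=\frac1N\sum_{i=1}^nK_i\,\psi_\tau(V_i'\Theta z_i)V_iz_i',\qquad\Omega_w:=\int K(x)g(w+hx)z(x)z(x)'\,dx.
$$

**Theorem 4.1 (Uniform Bahadur representation).** *Let (A1)–(A5) hold. Then, for both methods, $\hat\Theta_s-\Theta_s=O_{\mathrm P}(\epsilon_n)$ uniformly. If $\alpha>2$, then, uniformly,*
$$
\hat\Theta_s-\Theta_s=-J_sS_n(\Theta_s)\Omega_w^{-1}+O_{\mathrm P}\Big(\sqrt{\frac{\epsilon_n\log\nu_n}{N}}+\Delta_n\log\nu_n\Big)+o_{\mathrm P}(\epsilon_n).
$$
*Under (A3\*), the last term is $O_{\mathrm P}(\epsilon_n(h+\epsilon_n))$.*

Under (A3\*), two cases give the familiar Bahadur order.

- At a single point, with $h=O(n^{-1/(4+d)})$ and $\alpha>4$, the remainder is $O_{\mathrm P}(N^{-3/4}\sqrt{\log N})$.
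- For the local bilinear method over all of $\mathcal D$, with $h\asymp(\log n/n)^{1/(4+d)}$ and $\alpha>4+d$, it is $O_{\mathrm P}((\log n/N)^{3/4})$.

Let $\mathbf K_j:=\int K^jzz'\,dx$ for $j=1,2$. In the local bilinear and local constant cases, respectively, define
$$
\mathbf B_s:=\frac12\int K(x)\,\ddot\theta_s[x,x]\,z(x)'dx\;\mathbf K_1^{-1},
$$
$$
\mathbf B_s:=-J_s\int K(x)\Big\{\frac12\ddot\Psi_w(\theta_s)[x,x]+\frac{\dot g(w)'x}{g(w)}\,\dot\Psi_w(\theta_s)x\Big\}dx.
$$
In the second formula, $\Psi_w(\theta)$ is differentiated with $\theta$ held fixed.

**Theorem 4.2 (Functional asymptotic normality).** *Let (A1)–(A5) hold with $\alpha>2$ and $\mathcal W=\{w\}$, an interior point, and let $Nh^4=O(1)$. Then*
$$\sqrt N\operatorname{vec}(\hat\Theta_s-\Theta_s-h^2\mathbf B_s),$$
*as a bounded function of $(\tau,u)\in\mathcal T\times\mathcal S$, converges weakly to a centered Gaussian process with continuous paths and covariance*
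$$
\frac{\mathbf K_1^{-1}\mathbf K_2\mathbf K_1^{-1}}{g(w)}\otimes J_{s_1}\mathrm E\big[\psi_{\tau_1}(\theta_{s_1}'V)\psi_{\tau_2}(\theta_{s_2}'V)VV'\mid W=w\big]J_{s_2}.
$$

**Remark 4.1.** Theorem 4.2 corrects three statements of HLPŠ.

(a) Their variance replaces $\mathrm E[\psi_\tau^2VV']$ by $\tau(1-\tau)\mathrm E[VV']$. For a spherical Student vector $(Y^1,\dots,Y^m)$ and $u=e_1$, the difference of the entries corresponding to $Y^2$ is $(1-2\tau)\operatorname{Cov}(I[Y^1<a_s],(Y^2)^2)$. This is positive for $\tau<1/2$, since the conditional scale of $Y^1$ increases with $|Y^2|$.

(b) Their local constant bias omits terms. Take $d=1$, $g$ constant, $u=e_1$ and $Y=We_1+\varepsilon$ with $\varepsilon$ standard normal. Their formula gives zero, whereas the first entry of $\mathbf B_s$ is $\frac12\Phi^{-1}(\tau)\int x^2K$.

(c) Estimators at different orders are not asymptotically independent, contrary to their Remark 5.2. For standard normal $Y$, a common $u$ and $\tau_1<\tau_2$, the covariance of the intercepts is a positive multiple of $\tau_1(1-\tau_2)$.

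### 4.2. Local bilinear contours

From now on, we consider the local bilinear method. The next assumption ensures that the regions have nonempty interior.

**Assumption (A6).** For some $\tau^*>\max\mathcal T$, each conditional distribution with $w\in\mathcal W$ has a point of depth at least $\tau^*$.

Fix $w$. Each $v\in\mathcal S$ equals $b_s/\|b_s\|$ for exactly one $u$ (Lemma A.1), and we use that $s$ below. Let $f_{\tau,v}$ be the conditional density of $v'Y$ at $q_w(\tau,v)$, and put
$$
\beta(\tau,v):=\frac1{2\|b_s\|}\int K(x)\big\{\ddot a_s[x,x]-\nabla_bq_w(\tau,b_s)'\,\ddot b_s[x,x]\big\}dx.
$$
For $\kappa\ge0$, let $\mathbb Z$ be the continuous Gaussian process on $\mathcal T\times\mathcal S$ with mean $\kappa\beta$ and covariance
$$
\frac{\int K^2}{g(w)}\cdot\frac{\mathrm P\big(v_1'Y<q_w(\tau_1,v_1),\,v_2'Y<q_w(\tau_2,v_2)\mid W=w\big)-\tau_1\tau_2}{f_{\tau_1,v_1}f_{\tau_2,v_2}}.
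$$
Among the finite nonnegative measures $\mu$ on $\mathcal S$ with $\int v\,\mu(dv)=e$, let $\mathcal M(\tau,e)$ be the set of those maximizing $\int q_w(\tau,v)\,\mu(dv)$. Define
$$\mathbb G(\tau,e):=\max_{\mu\in\mathcal M(\tau,e)}\int\mathbb Z(\tau,v)\,\mu(dv).$$
If the contours have no corners, that is, if each boundary point has a unique normal, then $\mathcal M(\tau,e)=\{\delta_e\}$ and $\mathbb G=\mathbb Z$.

**Theorem 4.3 (Rate and limit distribution of the contours).** *Let (A1), (A2), (A3\*) and (A4)–(A6) hold.*

(i) *We have $\displaystyle\sup_{\tau\in\mathcal T,\,w\in\mathcal W}d_H(\hat R_w(\tau),R_w(\tau))=O_{\mathrm P}(r_n+\Delta_n^2)$.*

(ii) *Let $\mathcal W=\{w\}$ be an interior point, $\alpha>4/3$ and $\sqrt Nh^2\to\kappa<\infty$. Then*
$$
\sqrt N\sup_{\tau\in\mathcal T}d_H(\hat R_w(\tau),R_w(\tau))\xrightarrow{\mathcal L}\sup_{\tau\in\mathcal T,\,e\in\mathcal S}|\mathbb G(\tau,e)|.
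$$
*Moreover, the finite-dimensional distributions of $\sqrt N\{\ell(\hat R_w(\tau),e)-\ell(R_w(\tau),e)\}$ converge to those of $\mathbb G$.*

### 4.3. Sharpness of the tail conditions

**Theorem 4.4 (Lower bounds).** *Let $W$ be uniform on $\mathcal D$ and independent of $Y$, which is spherical Student with $\alpha$ degrees of freedom. Fix $\tau<1/2$. Let (A4) and (A5) hold, with $\mathcal W$ in a fixed compact subset of the interior of $\mathcal D$. There are $c,t_0>0$ such that the following hold for all $t\ge t_0$.*

(i) *If $\liminf N^{1/2}\Delta_n>0$, then, for $u=e_1$,*
$$\liminf_{n\to\infty}\mathrm P\Big(\sup_{w\in\mathcal W}\|\hat\Theta_s-\Theta_s\|\ge ct\Delta_n\Big)\ge ct^{-\alpha}.$$

(ii) *If $\liminf N^{1/4}\Delta_n>0$, then*
$$\liminf_{n\to\infty}\mathrm P\Big(\sup_{w\in\mathcal W}d_H(\hat R_w(\tau),R_w(\tau))\ge ct^2\Delta_n^2\Big)\ge ct^{-\alpha}.$$

**Remark 4.2.** Take a single point. For $1<\alpha<2$, part (i) shows that $\sqrt N(\hat\Theta_s-\Theta_s)$ is not tight, although the model satisfies the assumptions of HLPŠ. A tail condition is therefore needed in Theorem 4.2.

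For $\alpha<4/3$, part (ii) shows that $\sqrt Nd_H$ is not tight. For $\alpha=4/3$, any weak limit of $\sqrt Nd_H$ has a tail at least of order $x^{-2/3}$, whereas $\sup|\mathbb G|=\sup|\mathbb Z|$ has Gaussian tails in this model. Theorem 4.3(ii) thus fails for every $\alpha\in(1,4/3]$.

### 4.4. Contours without moments

The threshold is a feature of the bilinear fit, not of the estimation problem. Let $\tilde q_w(\tau,v)$ be the intercept in the local linear $\tau$-quantile regression of $v'Y$ on $W$, with weights $K_i$. Put $\tilde R_w(\tau):=R(\tilde q_w(\tau,\cdot))$.

**Theorem 4.5 (Projection contours).** *Let (A1), (A2), (A3\*), (A4) and (A6) hold for some $\alpha>0$, and let $r_n\to0$. Then Theorem 4.3(i) holds for $\tilde R$ with the bound $O_{\mathrm P}(r_n)$. Theorem 4.3(ii) holds for $\tilde R$ with no further condition on $\alpha$, and with $\beta(\tau,v)=\frac12\int K(x)\,\ddot q_w(\tau,v)[x,x]\,dx$.*

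## 5. Bandwidths and optimal rates

In the model $Y=\xi(W)e_1+\varepsilon$, with $\varepsilon$ standard normal, $R_w(\tau)$ is a ball of known radius centered at $\xi(w)e_1$. Any estimator of the region therefore yields an estimator of $\xi(w)$ that is at least as accurate. By Stone [18, 19], over a $C^2$ ball of functions $\xi$, no estimator improves on the rate $n^{-2/(4+d)}$ at a point, or on $(\log n/n)^{2/(4+d)}$ uniformly in $w$.

**Corollary 5.1.** *Let $\mathcal T\subset(0,1/2)$ and let (A4) hold. Consider all laws satisfying (A1), (A2), (A3\*) and (A6) with a given $\alpha>1$, $\alpha\ne2$. There is a bandwidth sequence, with $h\to0$ and $N\to\infty$, for which the Hausdorff error of $\hat R$ under each of these laws is*

(i) *$O_{\mathrm P}(n^{-2/(4+d)})$ at a given interior point, if and only if $\alpha\ge4/3$;*

(ii) *$O_{\mathrm P}((\log n/n)^{2/(4+d)})$ uniformly over $\mathcal D$, if and only if $\alpha\ge(4+d)/3$.*

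*The estimator $\tilde R$ attains both rates for every $\alpha>0$.*

These upper bounds hold uniformly over any class in which $g$, $\tau^*$ and the constant in (A3\*) are fixed and $f(\cdot|w)$ exceeds a fixed positive continuous function. Indeed, their proofs involve the law only through those quantities, the resulting bounds on $\|\theta_s\|$ and $|q_w|$, and lower bounds for $H_s$ on $\Pi_u$ and for $f_{\tau,v}$. The rates are therefore minimax over any such class containing the Gaussian model above.

## 6. Conclusion

The local bilinear contours recover the conditional depth contours at the optimal rate, with an explicit limit distribution, under tail conditions that are sharp and, at a given covariate value, weaker than those needed for the individual hyperplanes. For heavier tails, the projection contours are preferable. We have not identified the limit distribution of $\hat R$ for $\alpha\le4/3$, nor treated orders tending to zero or to the maximal depth.

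## Appendix: Proofs of asymptotic results

The constants $c,C>0$ depend neither on $n$ nor on $s$. Probabilities are outer probabilities where necessary.

**Lemma A.1.** *Let (A2) hold.*

(i) *On $\{b\ne0\}$, $\Psi_w$ has Jacobian $H_w(\theta)$, which is continuous in $(w,\theta)$. Under (A3\*), $\Psi$ and $F$ are $C^2$ in $(w,\theta)$, $q$ is $C^2$ in $(w,b)$, and (A3) holds.*

(ii) *The minimizer $\theta_s$ is unique and continuous in $s$, $P_u\Psi_w(\theta_s)=0$, and $H_s$ is positive definite on $\Pi_u$. The map $u\mapsto b_s/\|b_s\|$ is a bijection of $\mathcal S$, whose inverse is continuous in $(\tau,v,w)$.*

(iii) *For $j\in\{0,2\}$, $\alpha>j$, and $\theta$ in a compact subset of $\{b\neq0\}$,*
$$\mathrm E\big[\|V\|^jI[|\theta'V|\le\delta\|V\|]\mid W=w\big]\le C\delta.$$

*The statements on $F$ and $q$ hold for all $\alpha>0$.*

*Proof.* After a rotation, we may work near a $\theta$ with $b_1>0$. Write $y=(y_1,t)$ and $\zeta(t):=(a-b_{-1}'t)/b_1$. Then
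$$
\mathrm E\big[VI[\theta'V<0]\mid W=w\big]=\int_{\mathbb R^{m-1}}\int_{-\infty}^{\zeta(t)}\binom{-1}{y}f(y|w)\,dy_1\,dt.
$$
The first two $\theta$-derivatives of $\zeta$ are $O(1+\|t\|)$. Hence the first $\theta$-derivative of the inner integral is bounded by $C(1+\|t\|)^{2-m-\alpha}$. Under (A3\*), so are all its derivatives of order at most two in $(w,\theta)$. This bound is integrable for $\alpha>1$. For the first coordinate, the exponent is $1-m-\alpha$, and $\alpha>0$ suffices. Differentiation under the integral gives the claims on $\Psi$ and $F$.

For small $\delta$, the event in (iii) implies $|y_1-\zeta(t)|\le C\delta(1+\|t\|)$. The expectation is then at most $C\delta\int(1+\|t\|)^{j+1-m-\alpha}dt\le C\delta$. For other values of $\delta$, (iii) is just the moment bound.

The population objective is convex, has gradient $\Psi_w$, and is at least $c\|\theta\|$. A minimizer thus exists, and it satisfies $P_u\Psi_w(\theta)=0$, in particular $F_w(\theta)=\tau$. Any hyperplane with $0<F_w(\theta)<1$ meets the connected open set $\{f(\cdot|w)>0\}$. At such a hyperplane, $\partial_aF_w>0$ and the kernel of $H_w(\theta)$ is $\mathbb R\theta$. Since $\theta_s\notin\Pi_u$, positive definiteness follows, hence uniqueness and, by compactness, continuity. The implicit function theorem gives the rest of (i).

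Finally, given $v$, let $\theta=(q_w(\tau,v),v')'$. Then $\Psi_w(\theta)=(0,\chi')'$ for some $\chi\in\mathbb R^m$, with $v'\chi=\mathrm E[\rho_\tau(\theta'V)\mid W=w]>0$. As $\Psi_w$ is invariant under positive scaling, a positive multiple of $\theta$ satisfies the constraint and the first-order condition for $u$ if and only if $u=\chi/\|\chi\|$. ∎

Let $U_n(\Theta):=-N^{-1}\sum_iK_i\psi_\tau(V_i'\Theta z_i)z_i'$ be the first row of $S_n(\Theta)$. Denote the expectations of $S_n$ and $U_n$ by $\bar S$ and $\bar U$, so that
$$
\bar S(\Theta)=\int K(x)g(w+hx)\Psi_{w+hx}(\Theta z(x))z(x)'\,dx.
$$
Put $\mathbb S:=S_n-\bar S$ and $\mathbb U:=U_n-\bar U$.

We use the following consequence of [6, Corollary 5.1]. Let $\mathcal F$ be a class of VC type with envelope $\Phi\le T_0$. Suppose that $n\sup_{\mathcal F}\mathrm E\phi^2\le\sigma_1^2$ and $n\mathrm E\Phi^2\le\sigma_2^2$, where $\sigma_1\le\sigma_2$. Then
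$$
\mathrm E\sup_{\phi\in\mathcal F}\Big|\sum_{i=1}^n\{\phi(W_i,Y_i)-\mathrm E\phi\}\Big|\le C\big(\sigma_1\sqrt\Lambda+T_0\Lambda\big),\qquad\Lambda:=\log(e\sigma_2/\sigma_1),\tag{A.1}
$$
where $C$ depends only on the VC characteristics.

**Lemma A.2.** *Under (A1)–(A5), the following hold uniformly.*

(i) *We have $\max_iK_i\|V_i\|/N=O_{\mathrm P}(\Delta_n)$, and*
$$\sup_\Theta\|\mathbb U(\Theta)\|=O_{\mathrm P}(\sqrt{L_n/N}),\qquad\sup_\Theta\|\mathbb S(\Theta)\|=O_{\mathrm P}(\sqrt{L_n/N}+\Delta_n).$$

(ii) *For fixed $M$, uniformly also over $\|\Theta-\Theta_s\|\le M\epsilon_n$,*
$$\mathbb U(\Theta)-\mathbb U(\Theta_s)=O_{\mathrm P}\big(\sqrt{\epsilon_n\log\nu_n/N}\big).$$
*If $\alpha>2$, the same holds for $\mathbb S$, with an additional term $O_{\mathrm P}(\Delta_n\log\nu_n)$.*

*Proof.* The sets $\{V'\Theta z<0\}$ are negativity sets of a finite-dimensional space of functions. By (A4) and the stability of VC type under sums and products, all classes below are of VC type, with characteristics independent of $n$. Their envelopes vanish off $\{W\in(\mathcal W+h\mathbb B)\cap\mathcal D\}$, an event of probability at most $C\nu_n/n$.

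Put $T:=\nu_n^{1/\alpha}$. Since $\mathrm P(\|V\|>t\mid W)\le Ct^{-\alpha}$ on this event, the largest relevant $\|V_i\|$ is $O_{\mathrm P}(T)$. The bound on $\mathbb U$ is (A.1) with $\sigma_1^2=CN$, $\sigma_2^2=C\nu_n$ and $T_0=C$.

For $\mathbb S$, split the summands according to whether $\|V_i\|\le T':=T/L_n$. We use repeatedly that $L_n^kN/\nu_n$ is bounded for each $k$.

For the truncated part, apply (A.1) with $T_0=CT'$ and
$$\sigma_1^2=CN(1+T'^{\,2-\alpha}),\qquad\sigma_2^2=C\nu_n(1+T'^{\,2-\alpha}).$$
As $NL_nT'^{\,2-\alpha}\le CT^2$, the result is at most $C(\sqrt{NL_n}+T)$.

The remaining part has mean at most $CNT'^{\,1-\alpha}\le CT$. The expected number of pairs of relevant observations with $\|W_i-W_j\|\le2h$ and $\|V_i\|,\|V_j\|>T'$ is at most $C\nu_nNT'^{\,-2\alpha}\le C$. So, simultaneously, all windows contain $O_{\mathrm P}(1)$ observations with $\|V_i\|>T'$, and these contribute $O_{\mathrm P}(T)$. Division by $N$ proves (i).

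For (ii), note that
$$|\psi_\tau(V'\Theta z)-\psi_\tau(V'\Theta_sz)|\le I\big[|V'\Theta_sz|\le C\epsilon_n\|V\|\big].$$
By Lemma A.1(iii), we may take $\sigma_1^2=CN\epsilon_n$ and $\sigma_2^2=C\nu_n$ in (A.1), so that $\Lambda\le C\log\nu_n$. For $\mathbb U$, the second term in (A.1) is absorbed by the first, because $\log\nu_n\le\log N+L_n\le CN\epsilon_n$. For $\mathbb S$, use the same truncation as before. ∎

By convexity of $\mathcal D$, the set $\{x:w+hx\in\mathcal D\}$ contains a ball of fixed radius on which $K\ge c$. The eigenvalues of $\Omega_w$ are therefore bounded away from zero. If $\|D\|\le1$ and the columns of $D$ lie in $\Pi_u$, Lemma A.1 gives
$$
\bar S(\Theta_s+D)-\bar S(\Theta_s)=H_sD\Omega_w+O\big(\|D\|\,\varpi(h+\|D\|)\big),\tag{A.2}
$$
where $\varpi(\delta)\to0$ as $\delta\to0$. Under (A3\*), we may take $\varpi(\delta)=\delta$.

In the local bilinear case, $\Theta_sz(x)=\theta_{(\tau,u,w+hx)}-\frac12h^2\ddot\theta_s[x,x]+o(h^2)$, and $P_u\Psi_{w+hx}$ vanishes at $\theta_{(\tau,u,w+hx)}$. Hence, uniformly,
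$$
P_u\bar S(\Theta_s)=-\frac{h^2}2P_uH_s\int K(x)g(w+hx)\,\ddot\theta_s[x,x]\,z(x)'dx+o(h^2).\tag{A.3}
$$
In the local constant case, expand $g(w+hx)P_u\Psi_{w+hx}(\theta_s)$ in $h$, using $P_u\Psi_w(\theta_s)=0$ and $\int xK=0$. In both cases, $P_u\bar S(\Theta_s)=O(h^2)$ uniformly. At an interior point, uniformly in $(\tau,u)$,
$$
-J_s\bar S(\Theta_s)\Omega_w^{-1}=h^2\mathbf B_s+o(h^2).\tag{A.4}
$$

The next lemma follows the classical arguments of [12, 17], which HLPŠ also use.

**Lemma A.3.** *Under (A1)–(A5), uniformly, $\hat\Theta_s-\Theta_s=O_{\mathrm P}(\epsilon_n)$, $U_n(\hat\Theta_s)=O(1/N)$ and $P_uS_n(\hat\Theta_s)=O_{\mathrm P}(\Delta_n)$.*

*Proof.* The matrix $S_n(\Theta)$ is a subgradient of the convex objective divided by $N$. By (A.2), for small $D$ with columns in $\Pi_u$,
$$
\operatorname{tr}\{D'S_n(\Theta_s+D)\}\ge c\|D\|^2-\|D\|\Big(Ch^2+\sup_\Theta\|\mathbb S(\Theta)\|\Big).
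$$
For large $M$, Lemma A.2 shows that, with probability close to one, this is positive for all $s$ and all $\|D\|=M\epsilon_n$. The objective then increases strictly along every ray beyond that sphere. Minimizers thus exist, and they lie inside it.

At a minimizer, $P_uS_n(\hat\Theta_s)=0$ after $\psi_\tau$ is replaced by suitable values in $[\tau-1,\tau]$ at the zero residuals. Let $k=(m+1)(d+1)$. By absolute continuity, almost surely any $k$ of the vectors $(1,W_i')'\otimes V_i$ with $W_i\in\mathcal D$ are linearly independent. Since $\hat\Theta_s\ne0$, fewer than $k$ residuals vanish, for all $s$ simultaneously. Each of them contributes $O(1/N)$ to the first row and $O_{\mathrm P}(\Delta_n)$ to the others. ∎

**Proof of Theorem 4.1.** The rate is in Lemma A.3. With $D:=\hat\Theta_s-\Theta_s$, write
$$
S_n(\hat\Theta_s)=S_n(\Theta_s)+\{\bar S(\hat\Theta_s)-\bar S(\Theta_s)\}+\{\mathbb S(\hat\Theta_s)-\mathbb S(\Theta_s)\}.
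$$
Multiply on the left by $J_s=J_sP_u$ and on the right by $\Omega_w^{-1}$. Since $J_sH_sD=D$, the result follows from Lemma A.3, (A.2) and Lemma A.2(ii). ∎

**Proof of Theorem 4.2.** Here $\epsilon_n\asymp N^{-1/2}$, so the remainder in Theorem 4.1 is $o_{\mathrm P}(N^{-1/2})$. In view of (A.4) and $\Omega_w\to g(w)\mathbf K_1$, it remains to treat $\sqrt N\,\mathbb S(\Theta_s)$. This is the empirical process indexed by the functions $h^{-d/2}K(x)\psi_\tau(V'\Theta_sz)Vz'$, where $x=(W-w)/h$.

We check the conditions of the central limit theorem for classes changing with $n$ [20, Theorem 2.11.22].

- The envelope $Ch^{-d/2}K(x)\|V\|$ has bounded second moment. It satisfies Lindeberg's condition because $\alpha>2$ and $N\to\infty$.
- The classes are uniformly of VC type.
- The functions are $L_2$-equicontinuous in $(\tau,u)$, by Lemma A.1(iii) and the continuity of $\theta_s$ and $\dot\theta_s$.
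- By dominated convergence, the covariances tend to $g(w)\mathbf K_2\otimes\mathrm E[\psi_{\tau_1}(\theta_{s_1}'V)\psi_{\tau_2}(\theta_{s_2}'V)VV'\mid W=w]$.

The theorem follows. For the first row $\sqrt N\,\mathbb U(\Theta_s)$, the same argument needs no moment condition. ∎

The next lemma is deterministic. Part (i) is in the spirit of [4], and part (iii) uses Danskin's argument (see [3]). Part (ii) shows that errors in the normals have only a second-order effect. The norm of a function is its supremum norm.

**Lemma A.4.** *Let $q$ have $C^2$ norm at most $C_0$ on $\mathcal S$, and let $R(q)$ contain a ball of radius $1/C_0$. There are $c,C$, depending only on $C_0$ and $m$, such that the following hold whenever $\|\eta\|,\|\eta'\|,\epsilon\le c$.*

(i) *$d_H(R(q+\eta),R(q+\eta'))\le C\|\eta-\eta'\|$.*

(ii) *For each $v\in\mathcal S$, let $\hat v\in\mathcal S$ satisfy $\|\hat v-v\|\le\epsilon$. Put $\hat R:=\bigcap_v\{y:\hat v'y\ge q(\hat v)+\eta(v)\}$. Then*
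$$d_H(\hat R,R(q+\eta))\le C(\epsilon\|\eta\|^{1/2}+\epsilon^2).$$

(iii) *Let $\eta$ be continuous, and let $\mathcal M(e)$ be the set of maximizers of $\int q\,d\mu$ subject to $\mu\ge0$ and $\int v\,d\mu=e$. Then, as $t\downarrow0$,*
$$t^{-1}\{\ell(R(q+t\eta),e)-\ell(R(q),e)\}\ \downarrow\ \max_{\mu\in\mathcal M(e)}\int\eta\,d\mu.$$

*Proof.* Testing the constraint indexed by $v=-y/\|y\|$ shows that all these sets lie in a fixed ball. The center $o$ of the inscribed ball satisfies all their constraints with slack at least $1/(2C_0)$. If a point of the fixed ball violates the constraints of one of the sets by at most $\delta$, moving it towards $o$ shows that it lies within $C\delta$ of that set. This proves (i).

For (ii), fix $y$ in $\hat R$ or in $R(q+\eta)$, and put $\phi(v):=v'y-q(v)$. This function has bounded second derivatives along great circles.

We first claim that $\phi\ge-A$, where $A:=\|\eta\|+C\epsilon^2$. This is clear if $y\in R(q+\eta)$. If $y\in\hat R$, the gradient of $\phi$ vanishes at a minimizer $v$, so that $\phi(v)\ge\phi(\hat v)-C\epsilon^2\ge-A$.

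A nonnegative function on the line with bounded second derivative has slope at most a constant times its square root. Applied along great circles, this gives $\|\nabla\phi\|\le C(\phi+A)^{1/2}$. Suppose now that $\|v_1-v_2\|\le\epsilon$ and $\phi(v_1)=\eta(v)+t$ with $t\ge0$. Then
$$
\phi(v_2)-\eta(v)\ge t-C\epsilon(t+2A)^{1/2}-C\epsilon^2\ge-C'(\epsilon\|\eta\|^{1/2}+\epsilon^2).
$$
Take $(v_1,v_2)=(v,\hat v)$ if $y\in R(q+\eta)$, and $(v_1,v_2)=(\hat v,v)$ if $y\in\hat R$. In either case, $y$ violates the constraints of the other set by at most $C'(\epsilon\|\eta\|^{1/2}+\epsilon^2)$. This proves (ii).

For (iii), the point $o$ verifies Slater's condition. Linear programming duality thus gives, for small $t$,
$$
\ell_t:=\ell(R(q+t\eta),e)=\max\Big\{\int(q+t\eta)\,d\mu:\ \mu\ge0,\ \int v\,d\mu=e\Big\}.
$$
This is convex in $t$, so the difference quotients are monotone. Maximizers $\mu_t$ have bounded mass, since $\int(v'o-q-t\eta)\,d\mu_t=e'o-\ell_t$. Their weak limit points as $t\downarrow0$ belong to $\mathcal M(e)$. For every $\mu\in\mathcal M(e)$,
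$$\int\eta\,d\mu\le(\ell_t-\ell_0)/t\le\int\eta\,d\mu_t,$$
and (iii) follows. ∎

Measures in $\mathcal M(e)$ are carried by the constraints that are active at a minimizer of $e'y$. If there is no corner at that point, the only such constraint is $v=e$, and $\mathcal M(e)=\{\delta_e\}$, as claimed in Section 4.2.

**Proof of Theorem 4.3.** By (A2), the conditional densities of the projections $v'Y$ are uniformly bounded. A point $o$ of depth at least $\tau^*$ thus satisfies $v'o-q_w(\tau,v)\ge c(\tau^*-\tau)$ for all $v$. Hence Lemma A.4 applies to $q=q_w(\tau,\cdot)$, with a single constant $C_0$.

Index the directions by $v=b_s/\|b_s\|$, and put
$$\hat v:=\hat b_s/\|\hat b_s\|,\qquad\eta_n(\tau,v):=\{\hat a_s-q_w(\tau,\hat b_s)\}/\|\hat b_s\|.$$
Then $\hat R_w(\tau)$ is the set $\hat R$ of Lemma A.4(ii), and $\hat v-v=O_{\mathrm P}(\epsilon_n)$ uniformly.

Differentiating the identity $F_w(q_w(\tau,b),b)=\tau$ gives
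$$\nabla F_w(\theta_s)=\frac{f_{\tau,v}}{\|b_s\|}\binom{1}{-\nabla_bq_w(\tau,b_s)}.$$
With $D=\hat\Theta_s-\Theta_s$, a Taylor expansion of $q_w$ therefore yields
$$\eta_n=f_{\tau,v}^{-1}\,\nabla F_w(\theta_s)'De_1+O_{\mathrm P}(\epsilon_n^2).$$
The first row of $H_s$ is $\nabla F_w(\theta_s)'$. The first row of (A.2), together with $U_n(\hat\Theta_s)=O(1/N)$, now gives
$$
\eta_n=-f_{\tau,v}^{-1}\big\{U_n(\Theta_s)+\mathbb U(\hat\Theta_s)-\mathbb U(\Theta_s)\big\}\Omega_w^{-1}e_1+O_{\mathrm P}(h\epsilon_n+\epsilon_n^2)\tag{A.5}
$$
uniformly. The expression in braces involves only bounded summands.

(i) By Lemma A.2(i) and (A.3), that expression is $O_{\mathrm P}(r_n)$. As $h\epsilon_n\le h^2+\epsilon_n^2$, we get $\|\eta_n\|=O_{\mathrm P}(r_n+\Delta_n^2)$. Lemma A.4(i) and (ii) complete the proof.

(ii) Here $h=O(N^{-1/4})$, and $\epsilon_n=o(N^{-1/4})$ because $\alpha>4/3$. By Lemma A.2(ii), (A.5) reduces to
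$$\eta_n=-f_{\tau,v}^{-1}U_n(\Theta_s)\Omega_w^{-1}e_1+o_{\mathrm P}(N^{-1/2}).$$
By (A.3), the leading term has mean $h^2\beta+o(h^2)$. The central limit theorem for $\mathbb U$ in the proof of Theorem 4.2 then shows that $\sqrt N\eta_n$ converges weakly to $\mathbb Z$. By Lemma A.4(ii), $\hat R_w(\tau)$ may be replaced by $R(q+\eta_n)$, at a cost of $o_{\mathrm P}(N^{-1/2})$ uniformly in $\tau$.

Let $\eta$ be continuous on $\mathcal T\times\mathcal S$. The difference quotients in Lemma A.4(iii) are continuous in $(\tau,e)$, by Lemma A.4(i), and they decrease on a compact set. Their maxima and minima therefore converge to the supremum and infimum of the limit. Thus
$$
t^{-1}\sup_\tau d_H(R(q+t\eta),R(q))\to\sup_{\tau,e}\Big|\max_{\mu\in\mathcal M(\tau,e)}\int\eta(\tau,v)\,\mu(dv)\Big|.
$$
By Lemma A.4(i), this limit and the pointwise ones persist when $\eta$ is replaced by functions converging uniformly to it. The extended continuous mapping theorem [20, Theorem 1.11.1] gives both assertions. ∎

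**Proof of Theorem 4.4.** Let $F_1$ be the distribution function of a coordinate of $Y$, and put $\varrho:=-F_1^{-1}(\tau)>0$. By symmetry:

- $R_w(\tau)$ is the centered ball of radius $\varrho$, and $\theta_s=(-\varrho,u')'$;
- $J_s=\operatorname{diag}(c_1,c_2(I-uu'))$ for some $c_1,c_2>0$.

Since the conditional law does not depend on $w$, we have $P_u\bar S(\Theta_s)=0$, and the error in (A.2) is $O(\|D\|^2)$. Below, constants do not depend on $t$, and $n$ is large given $t$. Put $\lambda:=t\Delta_n$.

*Step 1: one large observation.* Choose a closed ball $B_0\subset\mathbb B$, not containing the origin, on which $K\ge c$. Let $Q$ be the ball of radius $1/4$ about $e_1+e_2$ in $\mathbb R^m$. Choose a neighborhood $\mathcal U$ of $e_1$ in $\mathcal S$ such that $u'y\ge1/2$ and $\|(I-uu')y\|\ge1/2$ for all $u\in\mathcal U$ and $y\in Q$.

Let $E_n:=(\mathcal W+hB_0)\times N\lambda Q$, and let $p_n$ be its probability. Finitely many translates of $B_0$ cover $\mathbb B$, so
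$$np_n\asymp\nu_n(N\lambda)^{-\alpha}=t^{-\alpha}.$$
To each $\omega\in\mathcal W+hB_0$, associate measurably a point $w(\omega)\in\mathcal W$ with $(\omega-w(\omega))/h\in B_0$.

Let $G_j$ be the event that observation $j$ is the only one in $E_n$, and that the other $n-1$ observations satisfy the three single-point bounds of Lemma A.2(i) at $w=w(W_j)$. The constant in those bounds is chosen so that they fail with probability at most $1/4$. By translation invariance, it does not depend on $w$. By independence, for $t\geq t_0$,
$$\mathrm P(G_j)\ge p_n(1-np_n-1/4)\ge p_n/2.$$
The $G_j$ are disjoint, so their union has probability at least $ct^{-\alpha}$. From now on, we work on $G_j$, at $w=w(W_j)$.

*Step 2: the slope is large.* In both parts of the theorem, $N^{-1/2}+N^{1/\alpha-1}\le C\Delta_n$. Hence, for all $\Theta$,
$$
S_n(\Theta)=\bar S(\Theta)+N^{-1}K_j\psi_\tau(V_j'\Theta z_j)V_jz_j'+O(\Delta_n),\qquad U_n(\Theta)=\bar U(\Theta)+O(N^{-1/2}).
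$$
The convexity argument of Lemma A.3 shows that $D=\hat\Theta_s-\Theta_s$ is $O(\lambda)$ for all $u$.

For $u\in\mathcal U$, the $j$th residual is then positive. Only other observations can have zero residuals, so $P_uS_n(\hat\Theta_s)=O(\Delta_n)$. By (A.2),
$$D=-\tau N^{-1}K_jJ_sV_jz_j'\Omega_w^{-1}+O(\Delta_n+\lambda^2).$$
Write $\hat\Theta_sz(x)=(\hat a(x),\hat b(x)')'$, with $\hat b(x)=\hat b_s+\hat Ax$. Since $\Omega_w=g\operatorname{diag}(1,\int Kxx')$, the choice of $B_0$, $Q$ and $\mathcal U$ gives, for $t\ge t_0$,
$$\|\hat A\|\ge c\lambda-C\Delta_n\ge c\lambda/2\qquad(u\in\mathcal U).$$
This proves (i).

*Step 3: the contour moves outwards.* Now $N^{-1/2}\le C\Delta_n^2$. The equation $U_n(\hat\Theta_s)=O(1/N)$ reads
$$
\int K(x)\Big\{F_1\Big(\frac{\hat a(x)}{\|\hat b(x)\|}\Big)-\tau\Big\}z(x)'\,dx=O(N^{-1/2}).\tag{A.6}
$$
The vector $\hat b(x)-u$ is orthogonal to $u$, so $\|\hat b(x)\|=1+\frac12\|\hat b(x)-u\|^2+O(\lambda^4)$. A first-order expansion of (A.6) shows that the affine function $\hat a(x)+\varrho$ has coefficients $O(\lambda^2)$. Consequently,
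$$
\frac{\hat a(x)}{\|\hat b(x)\|}+\varrho=\hat a(x)+\varrho+\frac\varrho2\|\hat b(x)-u\|^2+O(\lambda^4)=O(\lambda^2).
$$
Insert this in the first coordinate of (A.6), and compare with its value at $x=0$. Using $\int xK=0$, we obtain
$$
\frac{\hat a_s}{\|\hat b_s\|}=-\varrho-\frac\varrho2\int K(x)\|\hat Ax\|^2dx+O(N^{-1/2}+\lambda^4).
$$
For $u\in\mathcal U$ and $t\ge t_0$, the right-hand side is at most $-\varrho-c\lambda^2$.

The point $y^*:=-(\varrho+c\lambda^2)e_1$ therefore satisfies all constraints with $u\in\mathcal U$. For $u\notin\mathcal U$, we have $\hat b_s'e_1/\|\hat b_s\|\le1-c$ and $\hat a_s/\|\hat b_s\|=-\varrho+O(\lambda)$, so $y^*$ satisfies those constraints too. Thus $y^*\in\hat R_w(\tau)$, and its distance from $R_w(\tau)$ is $c\lambda^2$. ∎

**Proof of Theorem 4.5.** Replace $\theta_s$ by $(q_w(\tau,v),v')'$, and replace $\Pi_u$ by $\mathbb R\times\{0\}$, so that only the first row of $\Theta$ is estimated. The proof of Lemma A.3, together with (A.2), (A.3) and (A.5), then involves only $F$, $q$ and $U_n$. The corresponding parts of Lemmas A.1 and A.2 require only $\alpha>0$, and their proofs apply with $r_n$ in place of $\epsilon_n$.

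Thus (A.5) holds for $\eta_n=\tilde q_w-q_w$, with $\epsilon_n$ replaced by $r_n$. The proof of Theorem 4.3 now applies, with $\hat v=v$. ∎

**Proof of Corollary 5.1.** Let $\gamma_n$ be $n^{-1/(4+d)}$ in case (i) and $(\log n/n)^{1/(4+d)}$ in case (ii). With $h=\gamma_n$, we have $r_n\asymp\gamma_n^2$, and the stated conditions on $\alpha$ give $\Delta_n=O(\gamma_n)$. Theorems 4.3 and 4.5 yield the upper bounds.

Conversely, suppose that some bandwidth sequence achieves $O_{\mathrm P}(\gamma_n^2)$ under every law. Fix an interior point $w$, and consider $Y=\|W-w\|^2e_1+\varepsilon$ with $\varepsilon$ standard normal. This law satisfies the assumptions for every $\alpha$.

If $h/\gamma_n\to\infty$ along a subsequence, then $N^{-1/2}=o(h^2)$ along it, and (A.5) and (A.3) give
$$\eta_n(\tau,v)=h^2\,v'e_1\int K(x)\|x\|^2dx+o_{\mathrm P}(h^2).$$
The leading term translates the region by a positive multiple of $h^2$. By Lemma A.4, this contradicts the assumed rate. Hence $h=O(\gamma_n)$. Theorem 4.3(ii), applied along subsequences with $\kappa=0$, then forces $N^{-1/2}=O(\gamma_n^2)$.

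In case (i), if $\alpha<4/3$, it follows that $\Delta_n/\gamma_n\ge c\gamma_n^{3-4/\alpha}\to\infty$.

In case (ii), if $\alpha<(4+d)/3$, take for $\mathcal W$ a ball about $w$. The quantity $\Delta_n$ is continuous and increasing in the radius. It tends to zero for radius zero, and it exceeds $\gamma_n$ by a power of $n$ for any fixed positive radius. We can therefore choose the radii so that $\Delta_n\to0$ and $\Delta_n/\gamma_n\to\infty$.

In both cases, $N^{1/4}\Delta_n\to\infty$, and Theorem 4.4(ii) contradicts the assumed rate. ∎
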